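\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\kb}{\overline k}

\begin{document}
\title{An intrinsic characterisation of monomial algebras\\ and their recognition in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite dimensional algebra over a perfect field. We characterise the existence of a monomial presentation of $A$ by two conditions which involve no choice of generators. Loops, oriented cycles and multiple arrows are allowed, and the characteristic is arbitrary. Over a finite field or a number field, we obtain a deterministic polynomial time algorithm which decides whether $A$ is monomial and, if so, finds a monomial presentation.
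\end{abstract}

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. It is called monomial if $A\simeq kQ/I_0$ for some quiver $Q$ and some admissible ideal $I_0$ generated by paths. Such a presentation turns many homological questions on $A$ into questions on words. However, a change of generators usually destroys it, and an algebra given by a multiplication table has no preferred generators. M.~Auslander, I.~Reiten and S.~Smal\o{} therefore asked for an invariant characterisation of monomial algebras (\cite[Open problem 5]{ars}).

A first answer was given by M.~Bardzell and E.~Green (\cite{bg}). It is effective for constricted algebras, that is, when $\dim e_yAe_x=1$ for every arrow $x\to y$. For a general algebra, it asks for the existence of a suitable group grading, which one still has to find. The question is also the subject of the thesis \cite{du}, which we have not consulted. Recently, B.~Xing gave a rank criterion for relations of a particular shape (\cite[Thm.~3.3]{xing}). Gradings by abelian groups can be approached through tori: B.~Briggs and Ll.~Rubio y Degrassi proved that if $A$ is monomial, then the maximal toral rank of $HH^1(A)$ is the first Betti number of $Q$ (\cite{br}). But they proved the same equality for quantum complete intersections. Thus this invariant does not separate the algebras
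\[
A(q)=k\langle x,y\rangle/\langle x^2,\ y^2,\ xy-q\,yx\rangle\qquad(q\in k),
\]
among which only $A(0)$ is monomial. Finally, one may list all the monomial algebras of the same dimension as $A$ and test each of them for isomorphism (\cite{sh2}). This list has at least exponential length, and no polynomial time isomorphism test is known for algebras (see \cite{gq}).

This text gives a criterion which applies to every quiver and can be checked in polynomial time. To our knowledge, no such criterion was available, even for local algebras. Let $J$ be the radical of $A$. We may assume that $A$ is \emph{elementary}, that is, $A/J\simeq k\times\dots\times k$, since monomial algebras are. Set $B_i=J^i/J^{i+1}$, $B=\gr A=\bigoplus B_i$ and $V=B_1$. We call $f\in\End_k(V)$ a \emph{substitution} if
\[
\sum_h a_hv_hb_h=0\quad\Longrightarrow\quad\sum_h a_hf(v_h)b_h=0
\]
holds in $B$, for all $i,j\geqslant0$ and all finite families $a_h\in B_i$, $v_h\in V$, $b_h\in B_j$. The substitutions form an associative subalgebra $R(A)$ of $\End_k(V)$, defined by linear equations. Our main results are as follows.

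\begin{thm}\label{T1}
Let $A$ be an elementary algebra over a perfect field $k$. Then $A$ is monomial if and only if both of the following conditions hold:
\begin{enumerate}
\item[(a)] the composition factors of the $R(A)$-module $J/J^2$ are absolutely simple and pairwise non isomorphic,
\item[(b)] the algebraic groups $\Aut(A)$ and $\Aut(\gr A)$ have the same dimension.
\end{enumerate}
If the characteristic of $k$ is zero, or is at least the Loewy length of $A$, then (b) may be replaced by:
\begin{enumerate}
\item[(b')] some derivation of $A$ preserves $J$ and induces the identity on $J/J^2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $k$ be a fixed finite field or number field. There is a deterministic polynomial time algorithm which, given the structure constants of a $k$-algebra $A$, decides whether $A$ is monomial. If so, it returns a quiver $Q$, paths generating an admissible ideal $I_0$, and an isomorphism $kQ/I_0\to A$. For elementary $A$, it also decides whether $A$ becomes monomial over the algebraic closure of $k$.
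\end{thm}

In the above example, $R(A(0))=k\times k$, whereas $R(A(q))=k$ if $q\neq0$. So (a) makes the distinction that tori miss. Theorem~\ref{T1} fails over every imperfect field, and (b') is too weak in small characteristic (Examples~\ref{imperfect} and~\ref{small}). Theorem~\ref{T2} implies that string algebras and gentle algebras are recognisable in polynomial time, and that testing isomorphism with a monomial algebra is equivalent to testing isomorphism of graphs (Corollary~\ref{GI}).

\medskip
Our method comes from the work of P.~Le~Meur on universal covers (\cite[Sections~2 and~3]{lm}). He considers a presentation $kQ/I$ of an algebra known to be monomial, where $Q$ has neither oriented cycles nor multiple arrows. He recovers the monomial ideal $I_0$ from the leading terms of $I$. He then carries $I_0$ onto $I$ by a distinguished ordered product of transvections $\varphi_{\alpha,u,t}\colon\alpha\mapsto\alpha+tu$, whose scalars are forced one after the other by the Gr\"obner basis of $I$. For instance, if the arrow $a$ is parallel to the path $cb$ and $I=\langle da-dcb\rangle$, then $I_0=\langle da\rangle$, and the coefficient of $dcb$ dictates the transvection $\varphi_{a,cb,-1}$. Since nothing has to be guessed, such a computation can serve as a test on an algebra which is not known to be monomial.

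Three difficulties arise for a general quiver. With multiple arrows, the leading terms depend on a basis of $V$. With oriented cycles, an arrow may occur several times in a relation, so the effects of transvections may cancel and are no longer linear in $t$. Moreover, the number of paths may be exponential in $\dim A$. We deal with these by establishing the following points.
\begin{enumerate}
\item A basis of $V$ gives a monomial presentation of $\gr A$ exactly when its diagonal matrices are substitutions. Finding it amounts to finding idempotents in $R(A)$.
\item The higher coefficients of the relations of $A$ can be ordered so that the first non zero one varies additively under the changes of generators which keep the previous ones equal to zero.
\item For each coefficient, either it cannot be modified by such a change, or it can be cancelled by an explicit family of automorphisms built from transvections. These families are computed inside $\gr A$, and their ordered product replaces the one in \cite{lm}.
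\end{enumerate}
Two other ideas are borrowed. The first point is in the spirit of the use of centroids to decompose bilinear maps (see \cite{wilson}). The elimination in the third point is a weighted version of the stabiliser computations for unipotent groups used in isomorphism testing (see \cite{eick}).

Section~1 fixes the terminology and splits the problem in two. Section~2 deals with the first point, and Section~3 with the other two. The theorems are deduced in Section~4.

\section{Basic definitions}

We write $\kb$ for an algebraic closure of $k$ and $p\geqslant0$ for its characteristic. The field is arbitrary in Sections~1 and~2. Unless otherwise stated, $A$ is an elementary algebra of dimension $n$, and $J,B,V$ are as in the introduction. The Loewy length $\ell$ is the least integer such that $J^\ell=0$. We assume that $\ell\geqslant2$, the semisimple case being trivial. We fix a complete set $(e_x)$ of primitive orthogonal idempotents of $A$, and use the same letters for their classes in $B_0$. Since $A$ is elementary, the formation of $J$ and $B$ commutes with field extensions. By $\dim\Aut(A)$ we mean the dimension of the automorphism group of the $\kb$-algebra $A\otimes\kb$.

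\medskip
\textbf{Quivers and arrow bases}. Paths are composed from right to left, and $|u|$ is the length of a path $u$, or the degree of a homogeneous element. Paths with the same source and the same target are \textbf{parallel}. We write $kQ_m$ for the span of the paths of length $m$, and $\m$ for the ideal generated by the arrows. An ideal is \textbf{admissible} if it lies between $\m^2$ and some power of $\m$.

An \textbf{arrow basis} is a basis $X$ of $V$ each of whose elements lies in some $e_yVe_x$. Viewing such an element as an arrow $x\to y$, we get a quiver $Q$ with $kQ_1=V$, and a surjective morphism of graded algebras $\pi\colon kQ\to B$. Its kernel $I_0$ is homogeneous and admissible. We say that $X$ is a \textbf{monomial basis} if $I_0$ is spanned by paths.

\medskip
\textbf{Gradable algebras}. We call $A$ \textbf{gradable} if $A\simeq B$ as algebras.

\begin{lem}\label{split}
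\begin{enumerate}
\item If $A$ is gradable, there is an isomorphism $\theta\colon B\to A$ such that $\theta(e_x)=e_x$ for all $x$, and $\theta(b)$ is a representative of $b$ in $J^i$ for all $b\in B_i$.
\item $A$ is monomial if and only if $A$ is gradable and $V$ has a monomial basis.
\end{enumerate}
\end{lem}
\begin{pf}
1) An isomorphism $\theta\colon B\to A$ respects the powers of the radicals, so it induces a graded automorphism $\gr\theta$ of $B$. Replacing $\theta$ by $\theta\circ(\gr\theta)^{-1}$ gives the second property. Then $u=\sum_xe_x\theta(e_x)$ lies in $1+J$, and $u\theta(e_x)u^{-1}=e_x$. Conjugation by $u$ induces the identity on $B$, so composing $\theta$ with it gives both properties.

2) A monomial presentation grades $A$ by the length of paths. This grading identifies $A$ with $B$, and the classes of the arrows form a monomial basis. The converse is clear.
\end{pf}

The next lemma is known. Its first part is a standard degeneration argument (see \cite{gabriel}). For the second in characteristic zero, see the study of Carnot gradings in \cite{cornulier}.

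\begin{lem}\label{known}
\begin{enumerate}
\item $A\otimes\kb$ is gradable if and only if condition (b) holds.
\item If $p=0$ or $p\geqslant\ell$, then $A$ is gradable if and only if condition (b') holds.
\end{enumerate}
\end{lem}
\begin{pf}
1) We may assume that $k=\kb$. Choose a basis $(a_i)$ of $A$ adapted to the radical filtration, with $a_i\in J^{d_i}\setminus J^{d_i+1}$. The structure constant $c_{ij}^h$ vanishes unless $d_h\geqslant d_i+d_j$. The constants $t^{d_h-d_i-d_j}c_{ij}^h$ define an algebra isomorphic to $A$ if $t\neq0$, and to $B$ if $t=0$. So $B$ lies in the closure of the $GL_n$-orbit of $A$. This orbit has dimension $n^2-\dim\Aut(A)$, and every other orbit in its closure has smaller dimension. The assertion follows.

2) Multiplication by $i$ on $B_i$ is a derivation of $B$, so a gradable algebra satisfies (b'). Conversely, let $D$ be as in (b'). It induces $0$ on $B_0$, which is spanned by central idempotents. By the Leibniz rule, it induces multiplication by $i$ on $B_i$. Since $0,\dots,\ell-1$ are distinct in $k$, the map $D$ is diagonalisable, and its eigenspaces $A_0,\dots,A_{\ell-1}$ satisfy $J^i=A_i\oplus J^{i+1}$. Moreover, $A_iA_j\subseteq A_{i+j}$ if $i+j<\ell$, and $A_iA_j=0$ otherwise. Hence $A\simeq B$.
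\end{pf}

\section{Substitutions in the paths of a quiver}

In this section we show that condition (a) is equivalent to the existence of a monomial basis. An automorphism acts on all the arrows of a path at once, whereas a substitution acts at a single position. For this reason substitutions can be added as well as composed, and the theory of idempotents applies to them.

\subsection{The algebra of substitutions}

Let $\mu_{ij}\colon B_i\otimes_kV\otimes_kB_j\to B_{i+j+1}$ be the multiplication. The definition in the introduction reads:
\begin{equation}\label{defR}
R(A)=\{f\in\End_k(V)\ |\ (1\otimes f\otimes1)(\ker\mu_{ij})\subseteq\ker\mu_{ij}\text{ for all }i,j\geqslant0\}.
\end{equation}
So $R(A)$ is a unital subalgebra of $\End_k(V)$, it depends on $B$ only, and its formation commutes with field extensions.

Fix an arrow basis. If $f\in\End_k(V)$ preserves every $e_yVe_x$, and if $1\leqslant i\leqslant m$, define an endomorphism $f^{[i]}$ of $kQ_m$ by
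\[
f^{[i]}(\alpha_m\dots\alpha_1)=\alpha_m\dots\alpha_{i+1}f(\alpha_i)\alpha_{i-1}\dots\alpha_1 .
\]

\begin{lem}\label{position}
A map $f\in\End_k(V)$ lies in $R(A)$ if and only if it preserves every $e_yVe_x$ and $f^{[i]}$ preserves $I_0\cap kQ_m$ whenever $1\leqslant i\leqslant m$.
\end{lem}
\begin{pf}
If $v\in e_yVe_x$ and $(y',x')\neq(y,x)$, then $e_{y'}\otimes v\otimes e_{x'}\in\ker\mu_{00}$. So $e_{y'}f(v)e_{x'}=0$ for $f\in R(A)$, and such an $f$ preserves $e_yVe_x$.

Now let $f$ be any map preserving every $e_yVe_x$. Consider the surjections given by concatenation and by $\pi\otimes1\otimes\pi$:
\[
kQ_m\longleftarrow kQ_{m-i}\otimes V\otimes kQ_{i-1}\longrightarrow B_{m-i}\otimes V\otimes B_{i-1}.
\]
They intertwine $1\otimes f\otimes1$ with $f^{[i]}$ and with $1\otimes f\otimes 1$, respectively. The subspaces $I_0\cap kQ_m$ and $\ker\mu_{m-i,i-1}$ have the same inverse image in the middle term. So one is preserved if and only if the other is.
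\end{pf}

For any basis $X$ of $V$, let $\Delta_X\subseteq\End_k(V)$ be the algebra of the maps which are diagonal in $X$. Its primitive idempotents are the projections $\varepsilon_\alpha$ onto the lines $k\alpha$, for $\alpha\in X$.

\begin{prop}\label{diag}
A basis $X$ of $V$ is a monomial basis if and only if $\Delta_X\subseteq R(A)$.
\end{prop}
\begin{pf}
If $X$ is monomial and $f\in\Delta_X$, then $f^{[i]}$ multiplies each path by a scalar. So $f\in R(A)$ by Lemma~\ref{position}.

Assume that $\Delta_X\subseteq R(A)$. Each $\varepsilon_\alpha$ has rank one and preserves the summands of $V=\bigoplus e_yVe_x$, so its image lies in one of them. Thus $X$ is an arrow basis, and we apply Lemma~\ref{position} to it. Let $r\in I_0\cap kQ_m$, and let $u=\alpha_m\dots\alpha_1$ appear in $r$ with coefficient $c\neq0$. Then
\[
cu=\varepsilon_{\alpha_m}^{[m]}\cdots\varepsilon_{\alpha_1}^{[1]}(r)\in I_0 .
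\]
Since $I_0$ is homogeneous, it is spanned by paths.
\end{pf}

\subsection{Existence and uniqueness of monomial bases}

\begin{prop}\label{exist}
$V$ has a monomial basis if and only if condition (a) holds.
\end{prop}
\begin{pf}
Write $R=R(A)$, and let $S_1,\dots,S_r$ be the factors of a composition series of $V$. Assume that $\Delta_X\subseteq R$. For $\alpha\in X$, we have $\sum_i\dim\varepsilon_\alpha S_i=1$. Given $i$, choose $\alpha$ such that $\varepsilon_\alpha S_i\neq0$. Then $\varepsilon_\alpha S_j=0$ for $j\neq i$, so $S_j\not\simeq S_i$. Moreover, the line $\varepsilon_\alpha S_i$ is a vector space over the division algebra $\End_R(S_i)$. So $\End_R(S_i)=k$, that is, $S_i$ is absolutely simple.

Conversely, assume (a). By the density theorem, $R\to\prod_i\End_k(S_i)$ is onto. Its kernel is nilpotent because $V$ is faithful. The target contains $\dim V$ non zero orthogonal idempotents with sum $1$, and they lift to such a family in $R$. The lifts necessarily have rank one on $V$, so they span $\Delta_X$ for some basis $X$. Proposition~\ref{diag} concludes both directions.
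\end{pf}

The same idempotents show that a monomial presentation is unique. For local algebras, this is a theorem of K.~Shirayanagi (\cite{sh1}).

\begin{prop}\label{unique}
If $kQ/I$ and $kQ'/I'$ are monomial presentations of $A$, then some isomorphism of quivers $Q\to Q'$ maps $I$ onto $I'$.
\end{prop}
\begin{pf}
The two bound quivers are those of two monomial bases $X$ and $X'$. The associated projections form two complete sets of primitive orthogonal idempotents of $R(A)$. By the Krull--Schmidt theorem, these sets are conjugate under a unit $g$ of $R(A)$. So there is a bijection $\sigma\colon X\to X'$ such that $g(\alpha)\in k^*\sigma(\alpha)$. By Lemma~\ref{position}, $\sigma$ respects sources and targets, and $g^{[m]}\cdots g^{[1]}$ restricts to a bijection of $I\cap kQ_m$. Hence $\alpha_m\dots\alpha_1$ vanishes in $B$ if and only if $\sigma(\alpha_m)\dots\sigma(\alpha_1)$ does.
\end{pf}

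\begin{ex}
Let $f\in R(A(q))$, with $q\neq0$. The relations $x^2=y^2=0$ give $f(x)x=f(y)y=0$, so $f(x)=\lambda x$ and $f(y)=\lambda' y$. The third relation gives $\lambda xy=q\lambda' yx$, so $\lambda=\lambda'$. Thus $R(A(q))=k$, and $A(q)$ is not monomial.
\end{ex}

\begin{ex}
Consider the algebra of \cite{gp} discussed in \cite{lm}. It has arrows $x,x'\colon1\to2$ and $y,y'\colon2\to3$, and relations $yx=y'x'$ and $yx'=y'x$. The product of the two spaces of arrows is the multiplication of the group algebra $kC_2$ of the group of order two. Hence $R(A)=kC_2\times kC_2$, and $V$ is its regular module. Since $A$ is gradable, it is monomial exactly when $p\neq2$.
\end{ex}

\section{Comparison of an algebra with its associated graded algebra}

In this section $k$ is perfect. We attach to a presentation of $A$ an ordered product of automorphisms, which makes the relations homogeneous whenever this is possible over $\kb$. We fix an arrow basis, which need not be monomial. We set $\Lambda=kQ/\m^\ell$, and keep the notations $\m$, $I_0$ and $\pi$ in $\Lambda$.

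\subsection{Order between the coefficients of the relations}

Let $\N_0$ be the set of stationary paths. Inductively, choose a set $\N_{i+1}$ of paths of the form $\alpha u$, with $\alpha$ an arrow and $u\in\N_i$, which $\pi$ maps bijectively onto a basis of $B_{i+1}$. The union $\N$ of these sets has $n$ elements and contains the arrows. Moreover, $\Lambda=I_0\oplus k\N$ as graded spaces.

Let $\alpha u\notin\N$ be a path of length less than $\ell$, with $u\in\N$. Subtracting from it a combination of parallel paths of $\N$ of the same length, we get an element of $I_0$. Let $Z$ be the set of these elements; there are at most $n^2$ of them. By induction on the length, every path lies in $\Lambda Z+k\N$. Therefore $I_0=\Lambda Z$.

These choices being made over $k$, \emph{we extend scalars to $\kb$ for the rest of the section}, without changing the notations. Elements and maps defined over $k$ are called \textbf{rational}.

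A \textbf{lifting} is a morphism of algebras $\nu\colon\Lambda\to A$ which fixes the $e_x$ and maps each arrow to one of its representatives in $J$. Rational liftings clearly exist. If $r\in\Lambda$ is homogeneous of degree $m$, then $\nu(r)$ lies in $J^m$ and has class $\pi(r)$ in $B_m$. So the $\nu(w)$, for $w\in\N$ and $|w|\geqslant m$, form a basis of $J^m$. In particular, for $z\in Z$ there are unique scalars such that
\[
\nu(z)=\sum_{w\in\N,\ |w|>|z|}c_{z,w}(\nu)\,\nu(w).
\]
The relations $z-\sum_w c_{z,w}(\nu)w$ play here the role of the Gr\"obner basis in \cite{lm}.

\begin{definition}
List the pairs $(z,w)\in Z\times\N$ such that $|w|>|z|$ as $(z_1,w_1),\dots,(z_s,w_s)$, by \emph{increasing} $|w|$ and, for fixed $|w|$, by \emph{decreasing} $|z|$. Ties are broken arbitrarily. Set $c_j=c_{z_j,w_j}$. A lifting $\nu$ is \textbf{$j$-straight} if $c_i(\nu)=0$ for all $i\leqslant j$.
\end{definition}

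Notice that $s\leqslant n^3$, and that $\nu$ is $s$-straight if and only if $\ker\nu=I_0$. By Lemma~\ref{split}, $A$ is gradable over $\kb$ (resp.\ over $k$) if and only if it has an $s$-straight lifting (resp.\ a rational one).

Let $G$ be the group of the automorphisms $\psi$ of $\Lambda$ which fix the $e_x$ and satisfy $\psi(\alpha)-\alpha\in\m^2$ for every arrow $\alpha$. Any choice of elements $\psi(\alpha)\in\alpha+e_y\m^2e_x$, for the arrows $\alpha\colon x\to y$, defines an element of $G$. This group acts on the liftings by $\nu\mapsto\nu\psi$. The action is transitive, because $\nu(e_y\m^2e_x)=e_yJ^2e_x$.

All this applies to the algebra $B$ in place of $A$, with the same $\N$ and $Z$. For $B$, the map $\pi$ is an $s$-straight lifting. We set
\[
\chi_j(\psi)=c_j(\pi\psi),\qquad G_j=\{\psi\in G\ |\ \chi_i(\psi)=0\text{ for all }i\leqslant j\},\qquad G_0=G .
\]
The order was chosen for the sake of the next lemma.

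\begin{lem}\label{add}
Let $\nu$ be $(j-1)$-straight and let $\psi\in G_{j-1}$. Then
\[
c_j(\nu\psi)=c_j(\nu)+\chi_j(\psi).
\]
Moreover, $\chi_j(\psi)$ is the coefficient of $\pi(w_j)$ when $\pi\psi(z_j)$ is written in the basis $\pi(\N)$.
\end{lem}
\begin{pf}
Write $z=z_j$, $w=w_j$ and $m=|w|$. We use the following remark: if a lifting $\nu'$ satisfies $\nu'(z)\in J^m$, then $c_j(\nu')$ is the coefficient of $\pi(w)$ in the class of $\nu'(z)$ in $B_m$.

Since $\nu$ is $(j-1)$-straight, the definition of the order gives, for $z'\in Z$:
\[
\nu(z')\in J^m,\qquad\text{and}\qquad\nu(z')\in J^{m+1}\ \text{ if }|z'|>|z|.\tag{$i$}
\]
The space $I_0\cap\m^{|z|+1}$ is spanned by products $uz'$, with $u$ a path, $z'\in Z$ and $|u|+|z'|>|z|$. In such a product, either $|u|\geqslant1$ or $|z'|>|z|$. So $(i)$ implies:
\[
\nu(I_0\cap\m^{|z|+1})\subseteq J^{m+1}.\tag{$ii$}
\]
As $\psi(z)-z\in\m^{|z|+1}$, we can write $\psi(z)=z+r+b$, where $r\in I_0\cap\m^{|z|+1}$ and $b$ is a combination of paths of $\N$. Then $\pi\psi(z)=\pi(b)$. Applying $(i)$ to the lifting $\pi\psi$ of $B$, we see that all the paths in $b$ have length at least $m$. By the remark, $\chi_j(\psi)$ is the coefficient of $w$ in $b$. This is the second assertion. By $(ii)$,
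\[
\nu\psi(z)\equiv\nu(z)+\nu(b)\pmod{J^{m+1}},
\]
and both terms on the right lie in $J^m$. The remark now gives the first assertion.
\end{pf}

\begin{cor}\label{chain}
\begin{enumerate}
\item Let $\nu$ be $j$-straight and let $\psi\in G$. Then $\nu\psi$ is $j$-straight if and only if $\psi\in G_j$.
\item Each $G_j$ is a subgroup of $G$, and $\chi_j\colon G_{j-1}\to(\kb,+)$ is a group morphism with kernel $G_j$.
\end{enumerate}
\end{cor}
\begin{pf}
1) If $\psi\in G_j$, apply Lemma~\ref{add} to the indices $1,\dots,j$. Otherwise, let $i\leqslant j$ be least such that $\chi_i(\psi)\neq0$. Then the lemma gives $c_i(\nu\psi)=\chi_i(\psi)\neq0$.

2) Let $\psi,\psi'\in G_j$, and apply 1) to the lifting $\pi\psi$ of $B$. It shows that $\psi\psi'\in G_j$. It also shows that $\psi^{-1}\in G_j$, because $(\pi\psi)\psi^{-1}=\pi$. The additivity of $\chi_j$ is Lemma~\ref{add} for $B$.
\end{pf}

We call the index $j$ \textbf{free} if $G_j\neq G_{j-1}$.

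\subsection{From transvections to curves of automorphisms}

We need generators for each $G_j$. To get them, we enlarge the class of transvections. Let $\E=\mathbb Z$ if $p=0$, and $\E=\mathbb Z[1/p]$ otherwise. For $t\in\kb$ and positive $e\in\E$, the power $t^e$ is well defined. It lies in $k$ if $t$ does, because $k$ is perfect.

\begin{definition}
A \textbf{curve of degree} $d\geqslant1$ is a map $g\colon\kb\to G$ such that, for every arrow $\alpha$,
\[
g(t)(\alpha)=\alpha+\sum_ua_{\alpha,u}\,t^{(|u|-1)/d}\,u\qquad(a_{\alpha,u}\in k).
\]
Here $u$ runs over the paths parallel to $\alpha$ for which the exponent $(|u|-1)/d$ lies in $\E$ and is at least $1$. The curve is \textbf{reduced} if only paths of $\N$ appear.
\end{definition}

For example, let $u$ be parallel to $\alpha$, with $|u|\geqslant2$. The transvection $\varphi_{\alpha,u,t}$ maps $\alpha$ to $\alpha+tu$ and fixes the other arrows. Then $t\mapsto\varphi_{\alpha,u,t}$ is a curve of degree $|u|-1$.

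If $g$ is a curve of degree $d$ and $v$ is a path, then expanding the product gives
\begin{equation}\label{expand}
g(t)(v)=v+\sum_{v'}a_{v,v'}\,t^{(|v'|-|v|)/d}\,v'\qquad(a_{v,v'}\in k),
\end{equation}
where again the exponents lie in $\E$ and are at least $1$. Hence the pointwise product of two curves of degree $d$ is a curve of degree $d$.

The \textbf{reduction} of $\psi\in G$ is obtained by replacing each $\psi(\alpha)$ by its projection along $I_0$ onto the span of $\N$. This does not change $\pi\psi$, so it changes no $\chi_j(\psi)$. The projection is rational and preserves lengths, sources and targets. So the reduction of a curve is a reduced curve of the same degree.

Next, consider the subgroups
\[
K=\{\psi\in G\ |\ \pi\psi=\pi\},\qquad G^d=\{\psi\in G\ |\ \psi(\alpha)-\alpha\in\m^{d+1}\text{ for every arrow }\alpha\}.
\]
Thus $K\subseteq G_s$, $G^1=G$ and $G^{\ell-1}=1$. For $\psi\in G^d$, let $\lambda_d(\psi)$ be the family, indexed by the arrows $\alpha$, of the components of $\pi\psi(\alpha)$ in $B_{d+1}$. It is unchanged by reduction. For $\psi,\psi'\in G^d$, we have
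\[
\psi\psi'(\alpha)-\alpha\equiv(\psi(\alpha)-\alpha)+(\psi'(\alpha)-\alpha)\pmod{\m^{d+2}}.
\]
So $\lambda_d$ is a group morphism from $G^d$ to a vector space. Moreover,
\begin{equation}\label{kernel}
\ker\lambda_d=(K\cap G^d)\,G^{d+1}.
\end{equation}
Indeed, if $\lambda_d(\psi)=0$, the component $r_\alpha$ of degree $d+1$ of $\psi(\alpha)$ lies in $I_0$. Then $\eta\colon\alpha\mapsto\alpha+r_\alpha$ lies in $K\cap G^d$, and $\eta^{-1}\psi\in G^{d+1}$. The other inclusion is clear.

For a curve $g$ of degree $d$, set $v(g)=\lambda_d(g(1))$. Then $\lambda_d(g(t))=t\,v(g)$.

\begin{definition}
A finite family $F$ of reduced curves with values in $G_j$ \textbf{spans} $G_j$ if, for every $d$, the group $\lambda_d(G_j\cap G^d)$ is the $\kb$-linear span of the $v(g)$, for $g\in F$ of degree $d$.
\end{definition}

The curves $t\mapsto\varphi_{\alpha,u,t}$, for $u\in\N$ parallel to $\alpha$ and $|u|\geqslant2$, span $G_0$. There are at most $n^2$ of them.

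\begin{lem}\label{generate}
If $F$ spans $G_j$, then $G_j\cap G^d$ is generated by $K\cap G^d$ and by the values of the curves of $F$ of degree at least $d$.
\end{lem}
\begin{pf}
Let $\psi\in G_j\cap G^d$. After multiplying $\psi$ by values of curves of $F$ of degree $d$, we may assume that $\lambda_d(\psi)=0$. By \eqref{kernel}, multiplication by an element of $K\cap G^d$ brings it into $G_j\cap G^{d+1}$. We conclude by decreasing induction on $d$.
\end{pf}

The next proposition passes from $G_{j-1}$ to $G_j$ without increasing the number of curves.

\begin{prop}\label{step}
Let $F$ span $G_{j-1}$, and set $\gamma_g=\chi_j(g(1))\in k$ for $g\in F$.
\begin{enumerate}
\item If all the $\gamma_g$ vanish, then $j$ is not free and $F$ spans $G_j$.
\item Otherwise $j$ is free, and $G_j$ is spanned by a family of $|F|-1$ curves. Moreover, there is a map $\varphi_j\colon\kb\to G_{j-1}$, with rational values on $k$, such that $\chi_j(\varphi_j(t))=t$ for all $t$.
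\end{enumerate}
\end{prop}
\begin{pf}
Let $\delta=|w_j|-|z_j|$, and let $d_g$ be the degree of $g\in F$. By \eqref{expand} and the second assertion of Lemma~\ref{add}, the function $\chi_j\circ g$ is zero if $\gamma_g=0$. If $\gamma_g\neq0$, the same facts give
\[
\delta/d_g\in\E\qquad\text{and}\qquad\chi_j(g(t))=\gamma_g\,t^{\delta/d_g}.\tag{$i$}
\]
Since $\chi_j$ vanishes on $K$, assertion 1) follows from Lemma~\ref{generate}.

In case 2), choose $h\in F$ such that $\gamma_h\neq0$, of \emph{greatest} degree $d$ for this property. By Lemma~\ref{generate}, $\chi_j$ vanishes on $G_{j-1}\cap G^{d+1}$. Together with \eqref{kernel}, this shows:
\[
\text{for }\psi\in G_{j-1}\cap G^d,\text{ the scalar }\chi_j(\psi)\text{ depends on }\lambda_d(\psi)\text{ only.}\tag{$ii$}
\]
Set $\rho=\delta/d$. The elements $h(t+t')$ and $h(t)h(t')$ have the same image under $\lambda_d$. So $t\mapsto t^\rho$ is additive on $\kb$, by $(i)$ and $(ii)$. If $p=0$, this forces $\rho=1$. If $p>0$, write $\rho=ap^e$, with $e\in\mathbb Z$ and $a$ a positive integer prime to $p$. Then $t\mapsto t^a$ is additive on an infinite field, so $a=1$. In both cases $1/\rho\in\E$, and the map
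\[
\varphi_j(t)=h\big((t/\gamma_h)^{1/\rho}\big)
\]
has the required properties.

Now let $g\in F\setminus\{h\}$. If $\gamma_g=0$, set $g'=g$. Otherwise $d_g\leqslant d$ and $d/d_g=(\delta/d_g)/\rho\in\E$. In this case, set $\kappa_g=(-\gamma_g/\gamma_h)^{1/\rho}\in k$, and let $g'$ be the reduction of
\[
t\longmapsto g(t)\,h\big(\kappa_g\,t^{d/d_g}\big).
\]
Both factors are curves of degree $d_g$ with values in $G_{j-1}$. By $(i)$, $\chi_j$ takes opposite values on them. So $g'$ is a reduced curve of degree $d_g$ with values in $G_j$. Also, $v(g')=v(g)$ if $d_g<d$, and $v(g')=v(g)+\kappa_gv(h)$ if $d_g=d$.

We claim that the $g'$ span $G_j$. In every degree $d'$, the span of the $v(g')$ is contained in $\lambda_{d'}(G_j\cap G^{d'})$. If $d'\neq d$, this span equals $\lambda_{d'}(G_{j-1}\cap G^{d'})$, which gives the reverse inclusion. Finally, let $\psi\in G_j\cap G^d$. Since $F$ spans $G_{j-1}$, we can write
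\[
\lambda_d(\psi)=t\,v(h)+\sum_{g\neq h,\ d_g=d}t_g\,v(g').
\]
Comparing $\psi$ with $h(t)\prod g'(t_g)$ by means of $(ii)$, we get $0=\chi_j(\psi)=\gamma_ht^\rho$. So $t=0$, which proves the claim.
\end{pf}

\subsection{The ordered product attached to a presentation}

Starting from the transvections, and applying Proposition~\ref{step} for $j=1,\dots,s$, we obtain the free indices $j_1<\dots<j_r$ and the maps $\varphi_{j_1},\dots,\varphi_{j_r}$. This construction uses $B$ only. Given a rational lifting $\nu$ of $A$, define rational liftings by $\nu_0=\nu$ and
\begin{equation}\label{recursion}
\nu_j=\begin{cases}\nu_{j-1}\,\varphi_j\big(-c_j(\nu_{j-1})\big)&\text{if $j$ is free,}\\ \nu_{j-1}&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{product}
The following conditions are equivalent:
\begin{enumerate}
\item $A$ is gradable over $k$,
\item $A$ is gradable over $\kb$,
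\item $\nu_s$ is $s$-straight.
\end{enumerate}
When they hold, there is a unique sequence $t_1,\dots,t_r$ such that $\varphi_{j_1}(t_1)\cdots\varphi_{j_r}(t_r)$ maps $I_0$ onto $\ker\nu$. It is the one given by \eqref{recursion}.
\end{prop}
\begin{pf}
Since $\nu_s$ is rational, 3) implies 1). Clearly 1) implies 2). Assume 2), and let $\nu^*$ be an $s$-straight lifting. We show by induction that $\nu_j$ is $j$-straight, the case $j=0$ being empty. If $j$ is free, the inductive step follows from Corollary~\ref{chain} and Lemma~\ref{add}. If $j$ is not free, write $\nu_{j-1}=\nu^*\psi$ with $\psi\in G$. Corollary~\ref{chain} gives $\psi\in G_{j-1}=G_j$, and then shows that $\nu_j=\nu^*\psi$ is $j$-straight. This proves 3).

An element $\psi\in G$ maps $I_0$ onto $\ker\nu$ if and only if $\nu\psi$ is $s$-straight. So 3) gives the existence of the sequence. Let $\psi=\varphi_{j_1}(t_1)\cdots\varphi_{j_r}(t_r)$ be any solution. Write $\psi=\psi'\psi''$, where $\psi'$ is the product of the first $a-1$ factors. Then $\psi''\in G_{j_a-1}$ and $\chi_{j_a}(\psi'')=t_a$. Lemma~\ref{add}, applied to $\nu\psi$ and $\psi''^{-1}$, gives $t_a=-c_{j_a}(\nu\psi')$. So each $t_a$ is determined by the previous ones, as in \eqref{recursion}.
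\end{pf}

The dimension of $\Lambda$ may be exponential in $n$. However, the computation takes place in $A$ and $B$.

\begin{lem}\label{cost}
Given the structure constants of $A$ and $B$ in corresponding bases, the $e_x$, and a rational lifting $\nu$, one can compute $\nu_s$ and test whether it is $s$-straight with $n^{O(1)}$ arithmetic operations in $k$ and, if $p>0$, extractions of $p$-th roots.
\end{lem}
\begin{pf}
The sets $\N$ and $Z$ are found by linear algebra in $B$. Store a lifting $\nu'$, of $A$ or of $B$, by the images of the arrows. The elements $\nu'(w)$ and $\nu'(z)$, for $w\in\N$ and $z\in Z$, then take $O(n^2)$ products in the algebra. The $c_j(\nu')$ follow by solving linear systems. If $\psi$ is reduced, then $\nu'\psi(\alpha)$ is a known combination of the $\nu'(w)$, so $\nu'\psi$ is computed as well.

Store a reduced curve by its degree and its coefficients, of which there are at most $n^2$. In Proposition~\ref{step}, the coefficients of $g'$ are those of $g'(1)$. They are obtained by computing the lifting $(\pi g(1))h(\kappa_g)$ of $B$, and writing the images of the arrows in the basis $\pi(\N)$. All the exponents used have numerator and denominator at most $n$. Finally, there are $s\leqslant n^3$ steps, each involving at most $n^2$ curves.
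\end{pf}

\section{Proof of the main theorems}

We return to algebras over $k$, and combine the two preceding sections.

\medskip
\noindent\textbf{Proof of Theorem~\ref{T1}:} By Lemma~\ref{split}, $A$ is monomial if and only if $V$ has a monomial basis and $A$ is gradable. The first property is equivalent to (a), by Proposition~\ref{exist}. The second holds if and only if $A\otimes\kb$ is gradable, by Proposition~\ref{product}. This is equivalent to (b), by Lemma~\ref{known}. The same lemma gives the assertion on (b').\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem~\ref{T2}:} Over $k$, the following tasks take deterministic polynomial time: solving a linear system, finding the roots in $k$ of a polynomial (by trial if $k$ is finite, by \cite{lenstra} otherwise), and computing the radical of an algebra given by structure constants (\cite{fr,ronyai}). Hence one can also decide whether an algebra is a product of copies of $k$, and find its primitive idempotents in that case. It suffices to check commutativity and to diagonalise simultaneously the multiplications by the basis elements. The algorithm has four steps.

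1) Compute $J$. If $A/J$ is not a product of copies of $k$, then $A$ is not monomial. Otherwise, compute for each $i$ a basis of $J^i$ made of products of $i$ basis elements of $J$. Such products have polynomial bit size. This gives the structure constants of $B$.

2) Compute $R=R(A)$ from \eqref{defR}. This is a linear system of polynomial size, since at most $n^2$ maps $\mu_{ij}$ are involved, on spaces of dimension at most $n^3$. Compute the radical $N$ of $R$, then the spaces $N^iV$ as in step 1, and then
\[
\overline V=\bigoplus_iN^iV/N^{i+1}V,\qquad C=\End_R(\overline V).
\]
The module $\overline V$ is semisimple and has the same composition factors as $V$. So (a) holds if and only if $C$ is a product of copies of $k$. Since $k$ is perfect, $\overline V\otimes\kb$ is semisimple over $R\otimes\kb=R(A\otimes\kb)$, with endomorphism algebra $C\otimes\kb$. So $A\otimes\kb$ satisfies (a) if and only if $C$ is commutative.

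3) Decide whether $A$ is gradable and, if so, find an isomorphism $\theta\colon B\to A$. If $k$ is a number field, (b') is an inhomogeneous linear system. The eigenspaces of a solution give $\theta$, as in Lemma~\ref{known}. If $k$ is finite, lift the primitive idempotents of $A/J$ one at a time. For this, use the usual iteration $e\mapsto3e^2-2e^3$ in the corner algebra orthogonal to the previous lifts. Then choose an arrow basis and a lifting, and apply Proposition~\ref{product} and Lemma~\ref{cost}. In both cases, Proposition~\ref{product} shows that the answer is the same over $k$ and over $\kb$. By Lemma~\ref{split} and Proposition~\ref{exist}, the two decision problems are now solved.

4) Assume that $A$ is monomial. The primitive idempotents of $C$ split $\overline V$ into simple modules $S_i$, and $R\to\prod\End_k(S_i)$ is onto. Choose a basis in each $S_i$. If $k$ is finite, lift the diagonal idempotents to $R$ as in step 3. Their images in $V$ give a basis $X$ such that $\Delta_X\subseteq R$. If $k$ is a number field, solve a linear system to find $f\in R$ acting on $\overline V$ as $\mathrm{diag}(1,2,\dots,\dim V)$. A basis $X$ of eigenvectors of $f$ in $V$ then satisfies $\Delta_X=k[f]\subseteq R$.

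By Proposition~\ref{diag}, $X$ is a monomial basis. Exactly $n$ paths of its quiver $Q$ are non zero in $B$, and we list them by increasing length. The paths $\alpha u$ which vanish in $B$, with $u$ in this list, generate $I_0$. The required isomorphism is $kQ/I_0\simeq B\xrightarrow{\theta}A$.\hfill$\blacksquare$

\begin{cor}\label{GI}
Let $k$ be as in Theorem~\ref{T2}, and let algebras be given by structure constants.
\begin{enumerate}
\item One can decide in polynomial time whether an algebra is a string algebra, and whether it is gentle.
\item The isomorphism problem for pairs of algebras, at least one of which is monomial, is polynomial time equivalent to the isomorphism problem for graphs. In particular, it is solvable in quasipolynomial time.
\end{enumerate}
\end{cor}
\begin{pf}
1) Both classes are defined by the existence of a monomial presentation with conditions on the arrows at each vertex, on the paths of length two and, for gentle algebras, on the lengths of the minimal zero paths. By Proposition~\ref{unique}, it suffices to check these conditions on the presentation given by Theorem~\ref{T2}.

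2) Apply Theorem~\ref{T2} to both algebras. If only one is monomial, they are not isomorphic. Otherwise, attach to each the finite set of its non zero paths, with the ternary relation $uv=w$. By Proposition~\ref{unique}, the algebras are isomorphic if and only if these two structures are. Isomorphism of such structures reduces to isomorphism of graphs (\cite{miller}). Conversely, attach to a graph the algebra $kQ/\m^2$, where $Q$ has two opposite arrows for each edge. This algebra determines the graph up to isomorphism. Finally, isomorphism of graphs is decidable in quasipolynomial time (\cite{babai}).
\end{pf}

We close with two examples on the hypotheses of Theorem~\ref{T1}. The first one also explains the fractional exponents of Section~3.

\begin{ex}\label{imperfect}
Let $k$ be any field of characteristic $p>0$, let $c\in k$, and set $m=p^2+p$. Let $Q$ have arrows $a\colon1\to2$ and $b\colon2\to3$, and a loop $x$ at $2$. Set
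\[
A_c=kQ/\langle x^{m+p+1},\ ba,\ b(x^m+c\,x^{m+p})a\rangle .
\]
Then $\gr A_c=A_0$ is monomial. By Lemma~\ref{split}, $A_c$ is monomial if and only if the relations of $A_0$ are satisfied in $A_c$ by some elements $f(x)a$, $\xi=x+\tau x^2+\cdots$ and $b\,g(x)$, where $f(0)=g(0)=1$.

The space $e_3A_ce_1$ is the quotient of $k[x]/(x^{m+p+1})$ by the span $W$ of $1$ and $x^m+c\,x^{m+p}$. So the conditions are $fg\in W$ and $fg\,\xi^m\in W$. The first one holds for $f=g=1$, and it always implies $fg\equiv1$ modulo $x^m$. Then $fg\,\xi^m=x^m+\tau^px^{m+p}$, so the second one becomes $\tau^p=c$. Thus $A_c$ is monomial if and only if $c$ is a $p$-th power in $k$. Yet (a) holds for every $c$, because it depends on $\gr A_c$ only, and so does (b), because $A_c\otimes\kb$ is monomial.
\end{ex}

\begin{ex}\label{small}
Let $p>0$. Let $Q$ consist of two parallel paths $u$ and $w$, of lengths $2$ and $p+2$, which meet only at their ends. Set $A=kQ/\langle u-w\rangle$. Then $\gr A=kQ/\langle u\rangle$, so (a) holds. The derivation of $kQ$ which fixes every arrow maps $u-w$ to $2(u-w)$, so (b') holds. But each arrow $x\to y$ has a single representative in $e_yJe_x$, and $u\neq0$ in $A$. By Lemma~\ref{split}, $A$ is not gradable, hence not monomial.
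\end{ex}

\end{document}
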